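\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=20mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\en}[1]{\mu^{(c)}_{\langle #1\rangle}}
\newcommand{\Lip}{C_0^{\rm lip}}

\begin{document}

\title{The optimal volume growth bound of the essential spectrum\\ for regular Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the bottom of the essential spectrum of an arbitrary regular Dirichlet form
by a mean energy in which a jump of length $t$ has the weight $1-1/\cosh(\gamma t/2)$,
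where $\gamma$ is the rate of volume growth or decay.
The bound is attained for every positive rate and every distribution of the jump length.
For homogeneous forms, its infimum over the length functions equals the bottom of the essential spectrum.
We also use it to compute this bottom exactly for several non-local operators.
\end{abstract}

\section{Introduction}
This paper determines the optimal form of the volume growth bound
for the bottom $\lambda_e$ of the essential spectrum of a regular Dirichlet form.
We prove one inequality for both infinite and finite volume (Theorem \ref{thm:main}),
show that it cannot be improved (Theorem \ref{thm:model}),
and examine when it determines $\lambda_e$ (Theorem \ref{thm:converse}).
The same inequality then gives exact values in examples where only estimates were available.

Bounds of this kind go back to Brooks \cite{B81,B84}.
He proved that $\lambda_e\le\mu^2/4$ on a complete noncompact Riemannian manifold
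whose volume grows or decays at the exponential rate $\mu$; refinements are in \cite{H01,K07}.
Notarantonio \cite{N98} treated strongly local Dirichlet forms.
For the normalized Laplacian of a graph, Fujiwara \cite{Fu96} obtained the bound $1-1/\cosh(\mu/2)$,
which regular trees attain.
Folz \cite{F14} and Haeseler-Keller-Wojciechowski \cite{HKW13} used adapted and intrinsic metrics
to cover weighted graphs and regular Dirichlet forms without killing.
Recent work on the role of volume growth includes \cite{SW26}, on the essential spectrum of Brox-type diffusions,
and \cite{DHLZ26}, on conservativeness.

The result closest to ours is due to Shiozawa \cite[Theorems 3.2 and 3.6]{S25}.
Consider a form without killing which has a jump kernel $J(x,\dd y)$.
Take a length function $\rho$ whose local energy has a density $\Gamma^{(c)}(\rho)$,
and declare the pairs in a set $N$ to be small jumps. Put $N_x=\{y\mid (x,y)\in N\}$ and
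\begin{equation}\label{eq:M12}
M_1=\esssup\Gamma^{(c)}(\rho)+\esssup_x\int_{N_x}(\rho(x)-\rho(y))^2J(x,\dd y),
\qquad M_2=\esssup_x J(x,N_x^c).
\end{equation}
Assuming recurrence when the volume is finite, he proved that
\begin{equation}\label{eq:S}
\lambda_e\le \frac{\mu^2}{4}M_1+2M_2,
\end{equation}
where $\mu$ is the lower exponential rate of volume growth or decay with respect to $\rho$.
In his critical Euclidean examples, \eqref{eq:S} detects correctly whether $\lambda_e$ is finite.
Its sharpness for the fractional Laplacian on the hyperbolic space was left open \cite[Remark 4.2]{S25}.

In the same setting, and for $0<\gamma<\infty$, our result says that $\lambda_e$ is at most the asymptotic mean of
\begin{equation}\label{eq:intro}
\frac{\gamma^2}{8}\Gamma^{(c)}(\rho)(x)
+2\int\left(1-\frac{1}{\cosh(\gamma(\rho(x)-\rho(y))/2)}\right)J(x,\dd y)
\end{equation}
over large balls, or over their complements if the volume is finite.
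Here $\gamma\le\mu$ is the smallest rate which is seen on arbitrarily long intervals of radii.
Thus the jumps need not be split, and a mean replaces the suprema in \eqref{eq:M12}.
The general statement allows killing and requires neither recurrence nor absolute continuity.

We prove the inequality in Section \ref{sect:upper}.
The test functions are a variant of those in \cite{HKW13,S25},
and the weight in \eqref{eq:intro} already occurs in the pointwise estimates
\cite[Lemma 2.5]{HKW13} and \cite[Lemma 3.4]{S25}.
We keep this weight intact, detach the width of the cut-off from its position,
and integrate over the level sets of the test function.
Integral conditions on exhaustion functions have been used before on manifolds,
to locate the whole essential spectrum (see \cite{CL12}).

Section \ref{sect:optimal} is devoted to optimality.
Equality occurs for every positive rate, diffusion coefficient and distribution of the jump length.
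One may then hope that optimizing over $\rho$ always recovers $\lambda_e$.
We prove this for all homogeneous forms, and we disprove it in general.
We also prove a converse of Brooks' theorem which characterizes $\lambda_e=0$ under a mild condition.

In Sections \ref{sect:hyp}--\ref{sect:ou} we revisit four families studied in \cite{S25}:
isotropic forms on the hyperbolic space, jump kernels with quadratically growing coefficients,
time changed stable processes, and operators of Ornstein-Uhlenbeck type.
In the critical model case of each family, our bound equals $\lambda_e$.
This settles the questions in \cite[Remarks 4.2 (i) and 5.3]{S25} on sharpness and on positivity.

\section{Preliminaries}
Our terminology is that of \cite{FOT11}.
Throughout, $E$ is a noncompact, locally compact separable metric space, $m$ is a Radon measure with full support,
and $(\cE,\cF)$ is a regular Dirichlet form on $L^2(E;m)$.
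We write $\|\cdot\|$ for the norm of $L^2(E;m)$, $\cE(u)$ for $\cE(u,u)$,
and $C_0(E)$ for the continuous functions with compact support.
For $u\in\cF\cap C(E)$, the Beurling-Deny formula reads
\[
\cE(u)=\frac12\en{u}(E)+\iint(u(x)-u(y))^2J(\dd x,\dd y)+\int u^2\,\dd k,
\]
where $J$ is a symmetric measure off the diagonal and $k$ is a Radon measure.
We use the following standard facts (see \cite[Section 3.2]{FOT11} and \cite[Section 4.3]{CF12}).
We have $\cF_{\rm loc}\cap C_0(E)\subset\cF$.
For $u\in\cF_{\rm loc}\cap C(E)$, the measure $\en{u}$ charges no level set of $u$,
and $\en{\Phi(u)}=\Phi'(u)^2\en{u}$ for continuous, piecewise $C^1$ functions $\Phi$.
In particular, $\en{u}=\en{v}$ on $\{u=v\}$.

Let $\lambda_0$ and $\lambda_e$ be the bottoms of the spectrum and of the essential spectrum
of the nonnegative self-adjoint operator associated with $(\cE,\cF)$, with $\inf\emptyset=\infty$.
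Weyl's criterion and \cite[Proposition 2.1]{HKW13} give the next statement.

\begin{prop}\label{prop:weyl}
If $f_n\in\cF$, $\|f_n\|=1$ and $f_n\to0$ weakly in $L^2(E;m)$, then $\lambda_e\le\liminf_n\cE(f_n)$.
If $\lambda_e<\infty$, then some such sequence satisfies $\cE(f_n)\to\lambda_e$.
\end{prop}

A \emph{length function} is a function $\rho\in\cF_{\rm loc}\cap C(E)$
such that $\{\rho\le R\}$ is compact for every $R\in\R$. Given $\rho$, we set
\[
A_R=\{\rho<R\}\quad\text{if } m(E)=\infty,\qquad A_R=\{\rho>R\}\quad\text{if } m(E)<\infty.
\]
Then $0<m(A_R)<\infty$ for large $R$. Define
\[
\mu(\rho)=\liminf_{R\to\infty}\frac{|\log m(A_R)|}{R},\qquad
\gamma(\rho)=\liminf_{T\to\infty}\frac1T\liminf_{R\to\infty}\left|\log\frac{m(A_{R+T})}{m(A_R)}\right|.
\]
The first rate is the one in \eqref{eq:S}.
The second is never larger (Lemma \ref{lem:basic}).
It vanishes, whatever the value of $\mu(\rho)$, if $\log m(A_R)$ varies by a bounded amount on arbitrarily long intervals.

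Let
\[
\varphi(t)=1-\frac1{\cosh t}=\tanh t\,\tanh\frac t2,\qquad t\in\R.
\]
This function is even and increases on $[0,\infty)$, while $\varphi(t)/t^2$ decreases on $(0,\infty)$.
It is comparable to $1\wedge t^2$, and
\begin{equation}\label{eq:phi}
\varphi(t)<1\wedge\frac{t^2}{2}\quad(t\ne0),\qquad (e^p-e^q)^2=\varphi(p-q)(e^{2p}+e^{2q})\quad(p,q\in\R).
\end{equation}
For $s>0$, we define a measure on $E$ and its asymptotic mean by
\begin{align*}
\Psi_{\rho,s}(B)&=\frac{s^2}{8}\en{\rho}(B)
+2\iint_{B\times E}\varphi\left(\frac s2(\rho(x)-\rho(y))\right)J(\dd x,\dd y)+k(B),\\
M(\rho,s)&=\limsup_{R\to\infty}\frac{\Psi_{\rho,s}(A_R)}{m(A_R)}.
\end{align*}

\begin{lem}\label{lem:basic}
Let $\rho$ be a length function.
\begin{enumerate}
\item[{\rm (i)}] $\gamma(\rho)\le\mu(\rho)$.
\item[{\rm (ii)}] $M(\rho,s)\le M(\rho,s')\le(s'/s)^2M(\rho,s)$ for $0<s\le s'$.
\item[{\rm (iii)}] If $\Psi_{\rho,s}=\psi_s\,m$ outside a compact set, then $M(\rho,s)\le\limsup_{x\to\infty}\psi_s(x)$.
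\end{enumerate}
\end{lem}

\begin{proof}
Let $c<\gamma(\rho)$. For some $T$, the monotone function $\log m(A_R)$ changes by at least $cT$
on every sufficiently remote interval of length $T$.
Summing the changes, we get $\mu(\rho)\ge c$, which proves (i).
The monotonicity of $\varphi(t)$ and $\varphi(t)/t^2$ gives (ii).
For (iii), it suffices to see that $\Psi_{\rho,s}(K)<\infty$ for compact $K$.
Take $R>1+\max_K\rho$ and $v=(R-\rho)_+\in\cF$.
Then $1\wedge|\rho(x)-\rho(y)|\le|v(x)-v(y)|$ for $x\in K$ and $y\in E$, and the claim follows from $\cE(v)<\infty$.
\end{proof}

\section{Upper bound by the mean energy}\label{sect:upper}

\begin{thm}\label{thm:main}
Let $(\cE,\cF)$ be any regular Dirichlet form and $\rho$ any length function. Then
\[
\lambda_e\le M(\rho,s)\quad\text{for all } s>\gamma(\rho).
\]
If $0<\gamma(\rho)<\infty$, then this also holds for $s=\gamma(\rho)$.
\end{thm}

Before the proof, we deduce \eqref{eq:S} with a smaller rate and without recurrence.

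\begin{cor}\label{cor:S}
Assume that $k=0$, $J(\dd x,\dd y)=J(x,\dd y)m(\dd x)$ and $\en{\rho}=\Gamma^{(c)}(\rho)\,m$.
If $\gamma(\rho)$ and the constants in \eqref{eq:M12} are finite for some Borel set $N\subset E\times E$, then
$\lambda_e\le\gamma(\rho)^2M_1/4+2M_2$.
\end{cor}

\begin{proof}
Use $\varphi(t)\le t^2/2$ on $N$ and $\varphi\le1$ off $N$.
This gives $M(\rho,s)\le s^2M_1/4+2M_2$, and we let $s\downarrow\gamma(\rho)$.
\end{proof}

Our first lemma explains why recurrence need not be assumed.

\begin{lem}\label{lem:one}
If $m(E)<\infty$ and $M(\rho,s)<\infty$, then $1\in\cF$.
\end{lem}

\begin{proof}
By assumption, $\Psi_{\rho,s}(A_n)\to0$. In particular, $k(E)<\infty$.
Let $\chi_n=(n+1-\rho)_+\wedge1\in\cF$.
The measure $\en{\chi_n}$ is dominated by ${\bf 1}_{A_n}\en{\rho}$, and
\[
(\chi_n(x)-\chi_n(y))^2\le\{1\wedge(\rho(x)-\rho(y))^2\}({\bf 1}_{A_n}(x)+{\bf 1}_{A_n}(y)).
\]
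Hence $\cE(\chi_n)\le c\,\Psi_{\rho,s}(A_n)+k(E)$ with $c$ depending only on $s$.
As $\chi_n\to1$ in $L^2(E;m)$ and the form is closed, $1\in\cF$.
\end{proof}

Assume that $M(\rho,s)<\infty$. For $R,T>0$, we define a function $h$ and sets $W\subset U$ by
\begin{align*}
h&=\tfrac s2\{(R+T-\rho)_+\wedge T\}, & U&=A_{R+T}, & W&=A_R && \text{if } m(E)=\infty,\\
h&=\tfrac s2\{(\rho-R)_+\wedge T\}, & U&=A_R, & W&=A_{R+T} && \text{if } m(E)<\infty.
\end{align*}
In both cases $U=\{h>0\}$ and $h=sT/2$ on $W$.
Moreover $h\in\cF$: in the first case $h$ has compact support,
and in the second case $sT/2-h$ has compact support and Lemma \ref{lem:one} applies.
Therefore $f=e^h-1\in\cF$.

\begin{lem}\label{lem:energy}
If $\Psi_{\rho,s}(A_r)\le\lambda\,m(A_r)$ for all $r\in[R,R+T]$, then
\[
\cE(f)\le\lambda\|f\|^2\left(1+\frac{2}{e^{sT/2}-1}\sqrt{\frac{m(U)}{m(W)}}\right)^2.
\]
\end{lem}

\begin{proof}
Put $G=(e^{2h}+1){\bf 1}_U$.
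If $x$ or $y$ lies in $U$, then $e^{2h(x)}+e^{2h(y)}\le G(x)+G(y)$. Otherwise $f(x)=f(y)=0$.
Since $|h(x)-h(y)|\le s|\rho(x)-\rho(y)|/2$, the identity in \eqref{eq:phi} yields
\[
(f(x)-f(y))^2\le\varphi\left(\frac s2(\rho(x)-\rho(y))\right)(G(x)+G(y)),\qquad x,y\in E.
\]
We also have $f^2\le G$ and, by the chain rule, $\en{f}\le(s^2/4)\,G\,\en{\rho}$.
By the symmetry of $J$, these estimates add up to $\cE(f)\le\int G\,\dd\Psi_{\rho,s}$.

For $t>0$, the set $\{G>t\}$ is either empty or equal to $A_r$ for some $r\in[R,R+T]$. Hence
\[
\cE(f)\le\int_0^\infty\Psi_{\rho,s}(G>t)\,\dd t\le\lambda\int G\,\dd m
\le\lambda\|f+2\cdot{\bf 1}_U\|^2\le\lambda\left(\|f\|+2\sqrt{m(U)}\right)^2.
\]
It remains to note that $\|f\|\ge(e^{sT/2}-1)\sqrt{m(W)}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:main}}]
Let $\gamma(\rho)<s'<s$ and $M(\rho,s)<\lambda<\infty$.
By the definition of $\gamma(\rho)$, there are arbitrarily large $T$ for which
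we can find $R_n\to\infty$ such that the corresponding sets satisfy $m(U_n)\le e^{s'T}m(W_n)$.
Fix such a $T$, and let $f_n$ be the corresponding test functions.

If $m(E)=\infty$, then $\|f_n\|_\infty/\|f_n\|\le m(A_{R_n})^{-1/2}\to0$.
If $m(E)<\infty$, then $m(f_n\ne0)=m(A_{R_n})\to0$.
In either case $f_n/\|f_n\|\to0$ weakly.
Lemma \ref{lem:energy} applies for large $n$, so Proposition \ref{prop:weyl} gives
\[
\lambda_e\le\lambda\left(1+\frac{2e^{s'T/2}}{e^{sT/2}-1}\right)^2.
\]
We let $T\to\infty$ and then $\lambda\downarrow M(\rho,s)$.
The assertion for $s=\gamma(\rho)$ follows from Lemma \ref{lem:basic} (ii).
\end{proof}

\section{Optimality}\label{sect:optimal}
Our lower bounds rest on the ground state inequality (cf.\ \cite[Section 2]{FS08}).
Let $h$ be a positive Borel function and $N\subset E\times E$ a symmetric Borel set.
Since $2u(x)u(y)\le u(x)^2h(y)/h(x)+u(y)^2h(x)/h(y)$, we have
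\begin{equation}\label{eq:gs}
\iint(u(x)-u(y))^2J(\dd x,\dd y)\ge2\iint_Nu(x)^2\left(1-\frac{h(y)}{h(x)}\right)J(\dd x,\dd y)
\end{equation}
whenever $\iint_Nu(x)^2(1+h(y)/h(x))J(\dd x,\dd y)<\infty$.
This condition will be evident each time we use \eqref{eq:gs}.
In all concrete examples, $\cF$ is the closure of the space $\Lip$ of compactly supported Lipschitz functions.

\subsection{Prescribed jump lengths}

\begin{thm}\label{thm:model}
Let $\beta\ne0$, $s=|\beta|$ and $a\ge0$, and let $\Pi$ be a measure on $(0,\infty)$ with $\int(1\wedge t^2)\Pi(\dd t)<\infty$.
There is a regular Dirichlet form on $L^2([0,\infty);e^{\beta x}\dd x)$ with the following properties for $\rho(x)=x$.
\begin{enumerate}
\item[{\rm (i)}] $\gamma(\rho)=\mu(\rho)=s$ and $\Gamma^{(c)}(\rho)=a$.
The image of $J(x,\cdot)$ under $y\mapsto|\rho(y)-\rho(x)|$ increases to $\Pi$ as $x\to\infty$.
\item[{\rm (ii)}] If $\beta>0$, then $k=0$. If $\beta<0$, then the killing rate tends to zero at infinity.
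\item[{\rm (iii)}] $\displaystyle\lambda_e=M(\rho,s)=\lambda_*$, where
$\displaystyle\lambda_*=\frac{as^2}{8}+2\int\varphi\left(\frac{st}{2}\right)\Pi(\dd t)$.
\end{enumerate}
\end{thm}

Consequently, no bound which depends only on the rate, the diffusion coefficient
and the distribution of the jump length can be smaller than ours, at any value of these data.

\begin{proof}
Let $m(\dd x)=e^{\beta x}\dd x$. We take the local part $(a/2)\int(u')^2\dd m$, the kernel
\[
J(x,\cdot)=\int\frac{e^{\beta t/2}\delta_{x+t}+{\bf 1}_{\{t\le x\}}e^{-\beta t/2}\delta_{x-t}}{2\cosh(st/2)}\,\Pi(\dd t),
\]
and the killing measure
\[
k=\kappa\,m+\frac a4(-\beta)_+\delta_0,\qquad
\kappa(x)=\int_{t>x}\frac{(e^{-\beta t/2}-1)_+}{\cosh(st/2)}\,\Pi(\dd t).
\]
The measure $J(x,\dd y)m(\dd x)$ is symmetric because $e^{\beta x}e^{\beta(y-x)/2}$ is symmetric in $x$ and $y$.
The integrand defining $\kappa$ is $O(1\wedge t)$, so $\kappa$ is locally integrable on $[0,\infty)$ and vanishes at infinity.
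The form is finite on $\Lip$, and it is closable by Fatou's lemma and, when $a>0$, the completeness of $H^1$.
Its closure is a regular Dirichlet form satisfying (i) and (ii).
On $(0,\infty)$, the density of $\Psi_{\rho,s}$ is at most $\lambda_*+\kappa$.
Hence $\lambda_e\le M(\rho,s)\le\lambda_*$.

Conversely, let $u\in\Lip$ and $h(x)=e^{-\beta x/2}$. With $v=u/h$, we have
\begin{equation}\label{eq:mckean}
\int(u')^2\,\dd m=\int_0^\infty\left(v'-\frac\beta2v\right)^2\dd x\ge\frac{s^2}{4}\|u\|^2+\frac\beta2u(0)^2.
\end{equation}
Next let $N=\{\varepsilon<|x-y|<1/\varepsilon\}$. Then
\begin{align*}
2\int_{N_x}\left(1-\frac{h(y)}{h(x)}\right)J(x,\dd y)
&=\int_{(\varepsilon,1/\varepsilon)}\frac{(e^{\beta t/2}-1)+{\bf 1}_{\{t\le x\}}(e^{-\beta t/2}-1)}{\cosh(st/2)}\,\Pi(\dd t)\\
&\ge2\int_{(\varepsilon,1/\varepsilon)}\varphi\left(\frac{st}{2}\right)\Pi(\dd t)-\kappa(x).
\end{align*}
We insert this in \eqref{eq:gs} and let $\varepsilon\downarrow0$.
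The killing term compensates for $-\kappa$ and for the last term of \eqref{eq:mckean}.
Thus $\cE(u)\ge\lambda_*\|u\|^2$, and $\lambda_e\ge\lambda_0\ge\lambda_*$.
\end{proof}

\subsection{Optimization over length functions}
We now fix the form and consider
\[
\Lambda=\inf\{M(\rho,s)\mid\text{$\rho$ is a length function and $s>\gamma(\rho)$}\}.
\]
Theorem \ref{thm:main} says that $\lambda_e\le\Lambda$.

An \emph{automorphism} is an $m$-preserving homeomorphism $\theta$ of $E$ such that
$u\mapsto u\circ\theta$ maps $\cF$ onto itself and preserves $\cE$.
It then preserves each part of the Beurling-Deny formula.
We call the form \emph{homogeneous} if for any compact sets $K$ and $K'$ there is an automorphism $\theta$
with $\theta(K)\cap K'=\emptyset$. This forces $m(E)=\infty$.
Examples are left invariant forms on noncompact groups, periodic forms,
and Laplacians on infinite normal coverings.
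We also consider the condition
\begin{equation}\label{eq:profile}
\inf\{\cE(u)\mid u\in\cF,\ \|u\|=1,\ m(u\ne0)\le v\}>0\quad\text{for every } v\in(0,\infty).
\end{equation}
It holds, for instance, for the combinatorial Laplacian on any infinite, connected, locally finite graph.

\begin{thm}\label{thm:converse}
\begin{enumerate}
\item[{\rm (i)}] If $(\cE,\cF)$ is homogeneous, then $\lambda_e=\Lambda$.
\item[{\rm (ii)}] Assume $m(E)=\infty$ and \eqref{eq:profile}.
Then $\lambda_e=0$ if and only if some length function satisfies $\gamma(\rho)=0$ and $M(\rho,s)=0$ for all $s>0$.
\item[{\rm (iii)}] There is an irreducible birth and death chain without killing such that $0<\lambda_e<\Lambda$.
\end{enumerate}
\end{thm}

The length functions in (i) and (ii) are obtained by superposing test functions.
For $p,q\ge0$, let $D(p,q)=(p-q)^2/(p^2+q^2)$, with $D(0,0)=0$.
This is a decreasing function of $(p\wedge q)/(p\vee q)$, and $D(p,0)=1$ for $p>0$.
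For nonnegative $v\in\cF_{\rm loc}\cap C(E)$ and Borel sets $B\subset\{v>0\}$, put
\[
\Theta_v(B)=\frac12\int_Bv^{-2}\,\dd\en{v}+2\iint_{B\times E}D(v(x),v(y))J(\dd x,\dd y)+k(B).
\]
By \eqref{eq:phi}, the chain rule and the symmetry of $J$,
\begin{equation}\label{eq:theta}
\Theta_{e^{-\rho}}=\Psi_{\rho,2},\qquad \int v^2\,\dd\Theta_v=\cE(v)\quad\text{if } v\in\cF.
\end{equation}

Fix a strictly positive $u_0\in\cF\cap C(E)$ which vanishes at infinity.
By regularity, a suitable series of nonnegative functions in $\cF\cap C_0(E)$ will do.
Let $u_j\in\cF\cap C_0(E)$ $(j\ge1)$ be nonnegative with $\|u_j\|_\infty\to0$, and let $u=\max_{j\ge0}u_j$.
Locally this is a maximum of finitely many functions, and $u$ vanishes at infinity.
Hence $\rho=-\log u$ is a length function. When $m(E)=\infty$, we have $A_R=\{u>t\}$ with $t=e^{-R}$.
Put
\[
I_j(t)=\Theta_{u_j}(u_j>t),\quad\text{so that}\quad I_j(t)\le t^{-2}\cE(u_j).
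\]

\begin{lem}\label{lem:max}
There are numbers $I_j'(t)\in[0,I_j(t)]$ such that
\[
\Theta_u(u>t)\le\sum_{j\ge0}(I_j(t)+I_j'(t)).
\]
If the supports of $u_1,u_2,\dots$ are disjoint, then also
$I_j'(t)\le2J(\{u_0>t\}\times\supp u_j)$ for $j\ge1$.
\end{lem}

\begin{proof}
Let $E_i$ be the set of points at which $i$ is the least index with $u=u_i$.
On $E_i$, the local and killing parts of $\Theta_u$ and $\Theta_{u_i}$ agree.
Call a pair $(x,y)$ with $x\in E_i$ and $u(x)>t$ \emph{bad} if
$D(u(x),u(y))>D(u_i(x),u_i(y))$.
The local part, the killing part and the pairs which are not bad contribute at most $\sum_iI_i(t)$ to $\Theta_u(u>t)$.
Let $I_j'(t)$ be the contribution of the bad pairs with $y\in E_j$.

Take a bad pair with $x\in E_i$ and $y\in E_j$. Clearly $i\ne j$.
We have $u(y)>u(x)$, since otherwise $u_i(y)\le u(y)\le u(x)=u_i(x)$ and the pair would not be bad.
Therefore $u_j(x)\le u(x)<u(y)=u_j(y)$.
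It follows that $u_j(y)>t$ and $D(u(x),u(y))\le D(u_j(x),u_j(y))$.
The symmetry of $J$ now gives $I_j'(t)\le I_j(t)$.
A bad pair also satisfies $u_i(y)>0$, because $D\le1$.
If the supports are disjoint and $j\ge1$, this forces $i=0$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:converse}}]
(i) Let $\phi\in\cF\cap C_0(E)$ be nonnegative with $\|\phi\|=1$.
We construct $\rho$ with $\gamma(\rho)=2$ and $M(\rho,2)\le\cE(\phi)$.
This suffices: by Lemma \ref{lem:basic} (ii), taking the infimum over $\phi$ gives $\Lambda\le\lambda_0\le\lambda_e$.

For a compact set $C$, we have $J(C\times K^c)<\infty$ if $K$ is the support of a function in $\cF\cap C_0(E)$ equal to one on $C$.
Thus $J(C\times K^c)\to0$ as the compact set $K$ exhausts $E$.
By homogeneity, we can choose automorphisms $\theta_j$ inductively so that
the sets $S_j=\theta_j(\supp\phi)$ are disjoint and
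\[
J(\{u_0\ge1/j\}\times S_j)\le2^{-j}.
\]
Let $u_j=j^{-1/2}\phi\circ\theta_j^{-1}$, and define $u$ and $\rho$ as above.

Let $n_t(x)$ be the number of integers $j\ge1$ with $j<\phi(x)^2/t^2$.
Then $t^2n_t\le\phi^2$, and $t^2n_t\to\phi^2$ as $t\downarrow0$. Hence
\[
t^2\sum_{j\ge1}m(u_j>t)=\int t^2n_t\,\dd m\to1,\qquad
t^2\sum_{j\ge1}I_j(t)=\int t^2n_t\,\dd\Theta_\phi\le\cE(\phi).
\]
Since $u_0\in L^2(E;m)$, we have $t^2m(u_0>t)\to0$.
So $t^2m(u>t)\to1$, and $\gamma(\rho)=2$.
Next, \eqref{eq:theta} and dominated convergence give
\[
t^2\sum_{0\le j<1/t}I_j(t)\le\int(t^2\wedge u_0^2)\,\dd\Theta_{u_0}+\int(t\wedge\phi^2)\,\dd\Theta_\phi\to0.
\]
For $j\ge1/t$, Lemma \ref{lem:max} gives $I_j'(t)\le2^{1-j}$.
For the other indices we use $I_j'(t)\le I_j(t)$.
Altogether $t^2\Theta_u(u>t)\le\cE(\phi)+o(1)$, which proves that $M(\rho,2)\le\cE(\phi)$.

(ii) The condition is sufficient by Theorem \ref{thm:main}. Assume that $\lambda_e=0$.
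Given $\varepsilon>0$, take a nonnegative $\phi\in\cF\cap C_0(E)$ with $\|\phi\|=1$ and $\cE(\phi)\le\varepsilon$.
We use Maz'ya's dyadic truncation (see \cite{BCLS95}).
For $i\in{\mathbb Z}$, let $\phi_i=(2^{-i}\phi-1)_+\wedge1$ and $b_i=m(\phi\ge2^{i+1})=m(\phi_i=1)$.
The sum $S=\sum_i4^ib_i$ is finite and at least $1/16$. Also, $m(\phi_i>0)\le b_{i-1}$.
The functions $2^i\phi_i$ are nondecreasing functions of $\phi$ with sum $\phi$,
so the Beurling-Deny formula gives $\sum_i4^i\cE(\phi_i)\le\cE(\phi)\le16\varepsilon S$. Therefore
\[
\sum_i4^i\left(m(\phi_i>0)+\varepsilon^{-1}\cE(\phi_i)\right)\le20\sum_i4^ib_i.
\]
For some $i$ with $b_i>0$, the bracket on the left is thus at most $20b_i$.

Letting $\varepsilon\downarrow0$, we obtain $\chi_j\in\cF\cap C_0(E)$ with $0\le\chi_j\le1$ such that
$v_j=m(\chi_j=1)$ is positive, $m(\chi_j>0)\le20v_j$ and $\cE(\chi_j)/v_j\to0$.
By \eqref{eq:profile}, $v_j\to\infty$. Put $c_j=e^{-j^2}$.
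After passing to a subsequence of $\{\chi_j\}$, the functions $u_j=c_j\chi_j$ satisfy
\[
m(u_0>c_{j+1})+\sum_{1\le i<j}m(u_i>0)\le v_j,\qquad c_{j+1}^{-2}\sum_{i=0}^j\cE(u_i)\le\frac{v_j}{j}.
\]
Define $u$ and $\rho$ as above, and let $j^2<R\le(j+1)^2$.
Then $c_{j+1}\le e^{-R}<c_j$, and the sets $\{u_i>e^{-R}\}$ with $i>j$ are empty.
Together with Lemma \ref{lem:max}, this gives
\[
v_j\le m(A_R)\le21v_j,\qquad \Psi_{\rho,2}(A_R)\le2v_j/j.
\]
Hence $\gamma(\rho)=0$ and $M(\rho,2)=0$. By Lemma \ref{lem:basic} (ii), $M(\rho,s)=0$ for all $s>0$.

(iii) Let $E=\{x_1,y_1,x_2,y_2,\dots\}$ be discrete, $m(\{x_n\})=m(\{y_n\})=w_n=e^{n^2}$, and
\[
\cE(u)=\sum_{n\ge1}w_n\left\{(u(x_n)-u(y_n))^2+(u(y_n)-u(x_{n+1}))^2\right\}.
\]
Since $w_n/w_{n+1}\to0$, in the natural orthonormal basis the operator is a compact perturbation of a direct sum of copies of
$\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$.
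So $\lambda_e=(3-\sqrt5)/2<1/2$. We show that $\Lambda\ge1/2$.

Let $s>\gamma(\rho)$. There are arbitrarily large $T$ such that $m(A_{R+2T})\le e^{2sT}m(A_R)$ along a sequence $R\to\infty$.
Let $n$ be the largest index of a point of $A_R$; it tends to infinity with $R$.
As $w_{n+1}/w_n\to\infty$, for large $R$ in the sequence the set $A_{R+2T}$ contains no point of index greater than $n$.
In particular, $m(A_{R+T})\le(2+o(1))w_n$.
If $y_n\in A_{R+T}$, then $\rho(x_{n+1})-\rho(y_n)\ge T$.
Otherwise $x_n\in A_R$ and $\rho(y_n)-\rho(x_n)\ge T$.
In both cases $\Psi_{\rho,s}(A_{R+T})\ge w_n\varphi(sT/2)$.
Thus $M(\rho,s)\ge\varphi(sT/2)/2$, and we let $T\to\infty$.
\end{proof}

\begin{rem}\rm
Theorem \ref{thm:converse} (i) has no analogue for \eqref{eq:S}.
Consider a Cayley graph of an amenable group with exponential growth rate $\kappa>0$, such as the lamplighter group.
Take the counting measure, and let $J(x,\{y\})=1/2$ for neighbours $x$ and $y$.
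Kesten's theorem \cite{K59} gives $\lambda_0=0$, so $\lambda_e=\Lambda=0$ by the proof of (i).
On the other hand, if $2M_2<1$ in \eqref{eq:M12}, then every edge is a small jump.
Then $\rho$ is Lipschitz with constant $\sqrt{2M_1}$, and $\mu(\rho)\ge\kappa/\sqrt{2M_1}$.
Hence the right side of \eqref{eq:S} is at least $1\wedge(\kappa^2/8)$ for every choice of $\rho$ and $N$.
\end{rem}

\section{Hyperbolic space}\label{sect:hyp}
Let ${\mathbb H}^n$ $(n\ge2)$ be the hyperbolic space, with distance $d$, volume $m$ and a base point $o$.
Let $a\ge0$, and let $j\ge0$ be a Borel function with $\int(1\wedge d(o,y)^2)j(d(o,y))\,m(\dd y)<\infty$. We consider
\[
\cE(u)=\frac a2\int|\nabla u|^2\,\dd m+\iint(u(x)-u(y))^2j(d(x,y))\,m(\dd x)m(\dd y).
\]
For these forms the distance function itself gives equality in Theorem \ref{thm:main}.

\begin{prop}\label{prop:hyp}
For $\rho=d(o,\cdot)$, we have $\gamma(\rho)=n-1$ and $\lambda_e=M(\rho,n-1)$.
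\end{prop}

\begin{proof}
Put $s=n-1$. Since $m(A_R)\sim ce^{sR}$, we have $\gamma(\rho)=s$.
We use the upper half space model, with $y=(z,e^{-t})$, $z\in\R^{n-1}$ and $o=(0,1)$, and we put $b(y)=t$. Then
\[
m(\dd y)=e^{st}\,\dd z\,\dd t,\qquad \cosh d(o,y)=\cosh t+\frac{e^t|z|^2}{2}.
\]
Substituting $\zeta=e^{t/2}z$, we see that the image of $j(d(o,y))m(\dd y)$ under $b$ is
\[
\nu(\dd t)=e^{st/2}q(t)\,\dd t,\qquad
q(t)=\int_{\R^{n-1}}j\left(\operatorname{arcosh}\left(\cosh t+\frac{|\zeta|^2}{2}\right)\right)\dd\zeta.
\]
The function $q$ is even. Let $\lambda_*=as^2/8+2\int\varphi(st/2)\,\nu(\dd t)$.

If $\rho(x)=R$, then an isometry sends $(x,o)$ to $(o,c_R)$, where $c_R=(0,e^R)$.
So the density of $\Psi_{\rho,s}$ at $x$ is
\[
\frac{as^2}{8}+2\int\varphi\left(\frac s2(d(y,c_R)-R)\right)j(d(o,y))\,m(\dd y).
\]
Since $|d(y,c_R)-R|\le d(o,y)$ and $d(y,c_R)-R\to b(y)$, this tends to $\lambda_*$ as $R\to\infty$.
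Hence $\lambda_e\le M(\rho,s)\le\lambda_*$.

Horizontal translations and dilations generate a transitive group of isometries which shift $b$ by constants.
So for every $x$, the image of $J(x,\cdot)$ under $y\mapsto b(y)-b(x)$ is $\nu$.
We apply \eqref{eq:gs} with $h=e^{-sb/2}$ and $N=\{\varepsilon<|b(x)-b(y)|<1/\varepsilon\}$.
On the symmetric set $\{\varepsilon<|t|<1/\varepsilon\}$, the evenness of $q$ gives
\[
\int(1-e^{-st/2})\,\nu(\dd t)=\int\left(\cosh\frac{st}{2}-1\right)q(t)\,\dd t=\int\varphi\left(\frac{st}{2}\right)\nu(\dd t).
\]
The computation \eqref{eq:mckean} in the variable $t\in\R$, which has no boundary term,
gives McKean's inequality $\int|\nabla u|^2\dd m\ge s^2\|u\|^2/4$.
Letting $\varepsilon\downarrow0$, we obtain $\lambda_e\ge\lambda_0\ge\lambda_*$.
\end{proof}

\begin{rem}\rm
For $\alpha\in(0,2)$, the form of $(-\Delta/2)^{\alpha/2}$ is of the above type with $a=0$,
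and $\lambda_e=((n-1)^2/8)^{\alpha/2}$ (see \cite[Remark 4.2]{S25}).
Theorem \ref{thm:main} therefore gives this value exactly.
With the same $\rho$ and any $N$, the right side of \eqref{eq:S} is at least $2\int\{1\wedge(s^2t^2/8)\}\,\nu(\dd t)$.
By \eqref{eq:phi}, this is strictly larger than $\lambda_e$.
\end{rem}

\section{Unbounded coefficients}\label{sect:coeff}
From now on, $E=\R^d$, $\alpha\in(0,2)$, $B_R=\{|x|\le R\}$, and $e_1$ is a unit vector.
The forms are of pure jump type, with
\[
m(\dd x)=w(x)^{-1}\dd x,\qquad J(\dd x,\dd y)=j(x,y)\,\dd x\,\dd y,
\]
where $w$ and $1/w$ are positive and locally bounded.
We write $\psi_s$ for the density of $\Psi_{\rho,s}$ with respect to $m$.
We need the following half of Persson's formula (cf.\ \cite{LS19}).
We prove it by the IMS localization formula, which requires no heat kernel estimate.

\begin{lem}\label{lem:persson}
Assume that $j(x,y)\asymp|x-y|^{-d-\alpha}$ on each bounded set, and that
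\[
\sup_{|x|\le R}\int_{|y|>2R}j(x,y)^2w(y)\,\dd y<\infty\quad\text{for all } R\ge1.
\]
Then $\lambda_e\ge\inf\{\cE(u)\mid u\in\Lip,\ \|u\|=1,\ u=0\text{ on }B_R\}$ for all $R\ge1$.
\end{lem}

\begin{proof}
We may assume that $\lambda_e<\infty$.
By Proposition \ref{prop:weyl} and density, there is a normalized weakly null sequence $u_n\in\Lip$ with $\cE(u_n)\to\lambda_e$.
It is bounded in $H^{\alpha/2}$ on every ball, so $u_n\to0$ in $L^2_{\rm loc}$ by Rellich's theorem.
Choose Lipschitz functions with $\chi^2+\eta^2=1$, $\eta=0$ on $B_R$ and $\chi=0$ outside $B_{2R}$. Then
\[
\cE(\chi u_n)+\cE(\eta u_n)-\cE(u_n)
=\iint u_n(x)u_n(y)\{(\chi(x)-\chi(y))^2+(\eta(x)-\eta(y))^2\}j(x,y)\,\dd x\,\dd y.
\]
The expression in braces is $O(1\wedge|x-y|^2)$, and it vanishes unless $x$ or $y$ lies in $B_{2R}$.
The integral over $B_{4R}\times B_{4R}$ is $O(\int_{B_{4R}}u_n^2\,\dd x)$.
By the Cauchy-Schwarz inequality and our assumption, the rest is $O(\int_{B_{2R}}|u_n|\,\dd x)$.
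Both tend to zero. Hence $\limsup_n\cE(\eta u_n)\le\lambda_e$, while $\|\eta u_n\|\to1$.
\end{proof}

In the rest of this section, $\rho(x)=\log(|x|\vee1)$.
Note that $|\rho(|x|z)-\rho(x)|\le|\log|z||$ for $x,z\ne0$.

\subsection{Quadratic growth of the jump kernel}
Let $w=1$, $q\in[0,\alpha)$ and $j(x,y)=c(x,y)|x-y|^{-d-\alpha}$, where
\[
c(x,y)=\begin{cases}(1+|x|)^2+(1+|y|)^2,&|x-y|\le1,\\ (1+|x|)^q+(1+|y|)^q,&|x-y|>1.\end{cases}
\]
It is known that $0<\lambda_e<\infty$ (\cite{SW23} and \cite[Remark 5.1]{S25}).
Let $\omega_d$ be the surface measure of the unit sphere, with $\omega_1=2$.

\begin{prop}
$\displaystyle\lambda_e=M(\rho,d)=\frac{d\,\omega_d}{2(2-\alpha)}$.
\end{prop}

\begin{proof}
Let $I=\int_{B_1}z_1^2|z|^{-d-\alpha}\dd z=\omega_d/(d(2-\alpha))$. The asserted value is $d^2I/2$.
Clearly $\gamma(\rho)=d$. Write $r=|x|$ and $\zeta=z\cdot x/r$. For $|z|\le1$ and $r\ge2$,
\begin{equation}\label{eq:c}
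c(x,x+z)=2(1+r)^2+2(1+r)\zeta+O(|z|^2),
\end{equation}
and $\rho(x+z)-\rho(x)=\zeta/r+O(|z|^2/r^2)$.
So the contribution of the jumps with $|z|\le1$ to $\psi_d(x)$ tends to $d^2I/2$ as $r\to\infty$.
By scaling, the other jumps contribute at most a constant multiple of
\[
r^{q-\alpha}\int\varphi\left(\frac d2\log|z|\right)\frac{(1+|z|)^q}{|z-e_1|^{d+\alpha}}\,\dd z,
\]
which tends to zero. Hence $\lambda_e\le M(\rho,d)\le d^2I/2$.

For the lower bound, let $h=e^{-d\rho/2}$. For $|z|\le1$ and large $r$, Taylor's formula gives
\[
1-\frac{h(x+z)}{h(x)}=\frac{d\zeta}{2r}+\frac{d|z|^2}{4r^2}-\frac d2\left(\frac d4+1\right)\frac{\zeta^2}{r^2}+O\left(\frac{|z|^3}{r^3}\right).
\]
The product of this expression and \eqref{eq:c} is the sum of an odd function of $z$ and
$d|z|^2/2-d^2\zeta^2/4+O(|z|^2/r)$.
Recall that the mean of $|z|^2$ over a sphere is $d$ times that of $\zeta^2$.
We apply \eqref{eq:gs} with $N=\{\varepsilon<|x-y|\le1\}$ and let $\varepsilon\downarrow0$.
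For large $R$ and $u\in\Lip$ vanishing on $B_R$, this gives $\cE(u)\ge(d^2I/2-C/R)\|u\|^2$.
Lemma \ref{lem:persson} applies because $q<\alpha$, and it completes the proof.
\end{proof}

\subsection{Time changed stable processes}
Let $j(x,y)=|x-y|^{-d-\alpha}$, and assume that $w(x)/|x|^\alpha\to\ell\in(0,\infty)$ as $|x|\to\infty$.
For $d\ne\alpha$, the sharp Hardy inequality \cite[Theorem 1.1 and (1.6)]{FS08} states that
\begin{equation}\label{eq:hardy}
\cE(u)\ge C_{d,\alpha}\int u(x)^2|x|^{-\alpha}\,\dd x
\end{equation}
for $u\in\Lip$ vanishing near the origin, where
\[
C_{d,\alpha}=2\int_{B_1}\frac{|z|^{\alpha-d}(1-|z|^{(d-\alpha)/2})^2}{|z-e_1|^{d+\alpha}}\,\dd z
=2\pi^{d/2}\frac{\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2}\frac{|\Gamma(-\alpha/2)|}{\Gamma((d+\alpha)/2)}.
\]
We set $C_{1,1}=0$.

\begin{prop}\label{prop:time}
For all $d\ge1$ and $\alpha\in(0,2)$, we have $\lambda_e=\inf_{s>\gamma(\rho)}M(\rho,s)=\ell\,C_{d,\alpha}$.
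\end{prop}

\begin{proof}
For large $R$, the measure $m(A_R)$ is comparable to $e^{(d-\alpha)R}$ if $d\ne\alpha$, and to $R$ if $d=\alpha$.
Thus $\gamma(\rho)=|d-\alpha|$. By scaling,
\[
\psi_s(x)\le\frac{w(x)}{|x|^\alpha}H(s),\qquad
H(s)=2\int_{\R^d}\varphi\left(\frac s2\log|z|\right)\frac{\dd z}{|z-e_1|^{d+\alpha}}.
\]
So $M(\rho,s)\le\ell H(s)$. The function $H$ is continuous on $[0,\infty)$.
Applying the inversion $z\mapsto z/|z|^2$ outside $B_1$, we get
\[
H(|d-\alpha|)=2\int_{B_1}\frac{(1-|z|^{(d-\alpha)/2})^2}{1+|z|^{d-\alpha}}\,
\frac{1+|z|^{\alpha-d}}{|z-e_1|^{d+\alpha}}\,\dd z=C_{d,\alpha}.
\]
Theorem \ref{thm:main} now gives the upper bound.
For $d\ne\alpha$, Lemma \ref{lem:persson} and \eqref{eq:hardy} give
$\lambda_e\ge C_{d,\alpha}\inf_{|x|>R}w(x)|x|^{-\alpha}$, and we let $R\to\infty$.
\end{proof}

\begin{rem}\rm
Suppose only that $j(x,y)\asymp|x-y|^{-d-\alpha}$ and $w(x)\asymp(1+|x|)^\alpha$.
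By Proposition \ref{prop:weyl}, this changes $\lambda_e$ by a bounded factor, so $0<\lambda_e<\infty$ whenever $d\ne\alpha$.
This includes the case $d=1<\alpha$ of \cite[Remark 5.3]{S25}.
For Poincar\'e type inequalities in that case, and for an earlier use of \eqref{eq:hardy} there, see \cite{CW14,HW23}.
\end{rem}

\section{Operators of Ornstein-Uhlenbeck type}\label{sect:ou}
Our last example is the form
\[
\cE(u)=\iint\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,\dd y\,m(\dd x),\qquad m(\dd x)=w(x)^{-1}\dd x,
\]
studied in \cite{WW15} and \cite[Section 6]{S25}.
Here $j(x,y)=\frac12(w(x)^{-1}+w(y)^{-1})|x-y|^{-d-\alpha}$.
We treat the critical case, in which $w(x)/|x|^{d+\alpha}\to\ell\in(0,\infty)$ as $|x|\to\infty$.

\begin{prop}
For $\rho(x)=|x|$, we have $\gamma(\rho)=0$ and $\lambda_e=\inf_{s>0}M(\rho,s)=\ell\,m(\R^d)$.
\end{prop}

\begin{proof}
The volume is finite and $m(A_R)\asymp R^{-\alpha}$ for large $R$, so $\gamma(\rho)=0$.
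For large $|x|$, the ratio $w(x)/w(y)$ is bounded on $\{|y|\ge|x|/2\}$. Therefore
\begin{align*}
\psi_s(x)&=\int\varphi\left(\frac s2(|x|-|y|)\right)\left(1+\frac{w(x)}{w(y)}\right)\frac{\dd y}{|x-y|^{d+\alpha}}\\
&\le C\int\frac{1\wedge s^2|z|^2}{|z|^{d+\alpha}}\,\dd z+\int_{|y|<|x|/2}\frac{w(x)}{|x-y|^{d+\alpha}}\,m(\dd y).
\end{align*}
The first term is a constant multiple of $s^\alpha$.
The second tends to $\ell\,m(\R^d)$ by dominated convergence.
Letting $s\downarrow0$ in Theorem \ref{thm:main}, we obtain the upper bound.

Let $r\le R$, and let $u\in\Lip$ vanish on $B_R$. Keeping only $x\in B_r$ in the definition of $\cE$, we get
\[
\cE(u)\ge m(B_r)\,\|u\|^2\inf_{|y|>R}\frac{w(y)}{(|y|+r)^{d+\alpha}}.
\]
We apply Lemma \ref{lem:persson}, and let first $R\to\infty$ and then $r\to\infty$.
This gives $\lambda_e\ge\ell\,m(\R^d)$.
\end{proof}

\end{document}
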